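# Uniform convergence of the integrated density of states for Delone dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckus and Pogorzelski proved that densities of states converge weakly when Delone dynamical systems converge to a uniquely ergodic one. We show that, for pattern equivariant operators with arbitrary complex coefficients, the integrated densities of states converge uniformly in the energy. The result covers all amenable unimodular groups, groups such as $\mathrm{SL}_2(\mathbb R)$, and periodic approximations in all linear groups. For model sets we remove the smoothing of the window and the iterated limit, and in Euclidean space we obtain the optimal rate. The main tool is a new Lück approximation theorem: the determinant property over $\mathbb Z$ implies approximation over $\mathbb C$, uniformly in the coefficients. This strengthens a theorem of Jaikin-Zapirain and settles a problem left open by Donoso-Echenique, Pogorzelski and Schrödl-Baumann.

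## 1. Introduction

### 1.1. Setting

Let $G$ be a unimodular, locally compact, second countable group and $U$ an open identity neighbourhood. Let $\mathcal X$ be the space of sets $D\subset G$ with $|D\cap gU|\le1$ for all $g\in G$. It is compact in the Chabauty–Fell topology and contains the Delone spaces $\mathit{Del}_{U,K}$ of [BP].

A *kernel* is a bounded, Borel, $G$-invariant function $a(x,D,y)$, defined for $x,y\in D\in\mathcal X$, that vanishes unless $x^{-1}y$ lies in a fixed compact set. It defines uniformly bounded operators $a_D$ on $\ell^2(D)$. For an invariant probability measure $\mu$ on $\mathcal X$, put
$$\tau_\mu(a)=\int\sum_{x\in D}\rho(x)\langle\delta_x,a_D\delta_x\rangle\,d\mu(D),\qquad \rho\ge0,\quad\int_G\rho=1 .$$
This does not depend on $\rho$. It is a finite faithful normal trace on the von Neumann algebra $\mathcal N_\mu$ of bounded measurable equivariant operator families [LPV; BP, §7.2].

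For self-adjoint $a$, the *density of states* (DOS) is the measure $I\mapsto\tau_\mu(1_I(a))$. The *integrated density of states* (IDS) is its distribution function $N^a_\mu$.

Call $a$ *$\mu$-locally constant* if, for $\mu$-almost every $D$ and all $x,y\in D$, it is constant near $(x,D,y)$.

The strongly pattern equivariant operators of [BP, §6.3] are examples. They are polynomials in kernels $\vartheta_\gamma(x^{-1}y)$ and their adjoints, where $\vartheta_\gamma$ is a bump function isolating one point $\gamma$ of the discrete set $P^{-1}P$. We choose $\vartheta_\gamma=1$ near $\gamma$. This does not change the operator on the hull of $P$, and makes it $\mu$-locally constant for every $\mu$ carried by that hull.

### 1.2. Previous results

Beckus and Pogorzelski [BP] consider Delone dynamical systems $(\Omega_n,\mu_n)$ such that $\Omega_n$ converges to a uniquely ergodic system $(\Omega,\mu)$. They prove that $\mu_n\to\mu$, and deduce weak-$*$ convergence of the autocorrelation and of the DOS. For regular model sets they prove weak-$*$ convergence in an iterated limit: first the lattices converge, and then smoothed windows converge to the true window.

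Weak convergence does not control the jumps of the IDS. In related settings, uniform convergence is known in three situations.

- **Amenable geometry, arbitrary coefficients.** See Lenz–Stollmann [LS] for finite boxes in Delone sets and Elek [E] for hyperfinite graph sequences. Veprev [V] proves continuity of the jumps for Følner balanced networks.
- **Arithmetic coefficients.** See Lück [L], Schick [Sch], Thom [T] and Abért–Thom–Virág [ATV].
- **Group algebras of sofic groups, arbitrary coefficients.** This is Jaikin-Zapirain's theorem [J].

For ergodic operator families beyond amenability, the best result I know is due to Donoso-Echenique, Pogorzelski and Schrödl-Baumann [DPS, Theorem C]. They prove uniform convergence along sofic models for operators with finitely many *rational* values. They state that the case of real or complex values is open, and that they do not know whether the methods of [J] extend to it.

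### 1.3. New results

Let $\mathcal N$ be a von Neumann algebra with a finite faithful normal trace $\tau$, and let $\operatorname{Tr}$ be the unnormalised trace on matrices over $\mathcal N$. For a rectangular matrix $X$, let $\nu_X$ be the spectral measure of $|X|$ with respect to $\operatorname{Tr}$, and put
$$\operatorname{rk}X=\nu_X((0,\infty)),\qquad \operatorname{ld}X=\int_{(0,\infty)}\log s\,d\nu_X(s).$$
A unital $*$-subring of $\mathcal N$ has the *determinant property* if $\operatorname{ld}X\ge0$ for every matrix $X$ over it. Finite integer matrices have this property, because the product of the nonzero eigenvalues of $X^*X$ is a positive integer. We say that $\mu$ has the determinant property if the ring of integer-valued kernels has it in $\mathcal N_\mu$.

**Theorem A.** *Let $\mu_n\to\mu$ weakly be invariant probability measures on $\mathcal X$, as happens under the hypotheses of [BP]. Assume that each $\mu_n$ has the determinant property. Then every self-adjoint $\mu$-locally constant kernel $a$ satisfies*
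$$\sup_{E\in\mathbb R}\big|N^a_{\mu_n}(E)-N^a_\mu(E)\big|\longrightarrow0 .$$
*Moreover, the jumps converge uniformly in the coupling constants: for any $\mu$-locally constant kernels $a_1,\dots,a_k$,*
$$\sup_{z\in\mathbb C^k}\Big|\operatorname{rk}_{\mu_n}\sum z_ia_i-\operatorname{rk}_\mu\sum z_ia_i\Big|\longrightarrow0. \tag{1}$$
*The determinant property is automatic in each of the following cases.*

*(a) $G$ is amenable.*

*(b) $G$ contains a free group as a lattice. Examples are $\mathrm{SL}_2(\mathbb R)$, $\mathrm{PSL}_2(\mathbb R)$ and $\mathrm{SL}_2(\mathbb Q_p)$.*

*(c) $\mu_n$ is the law of a Haar-random translate of a set invariant under a sofic lattice. This includes all periodic systems when $G$ is linear.*

Local constancy cannot be weakened to continuity. Let $D_n=(1+1/n)\mathbb Z$ converge to $\mathbb Z$, and let $a$ multiply by the distance to the next point, truncated at $3$. The only jump of the IDS is at $1+1/n$ for $D_n$, and at $1$ in the limit.

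For model sets, let $\Gamma<G\times H$ be a cocompact lattice and $W\subset H$ a compact window. Let $\mu_\Gamma$ be the law of $\pi_G(\Lambda\cap(G\times W))$, where $\Lambda$ is a Haar-random coset of $\Gamma$. For a regular model set, this is the unique invariant probability measure on the hull [BP, §6.1].

**Theorem B.** *(i) Suppose that $\pi_G$ is injective on $\Gamma$ and that $\partial W$ is Haar null. Let $\Gamma_n\to\Gamma$ be lattices in a common Delone space of $G\times H$. Then $\mu_{\Gamma_n}\to\mu_\Gamma$. Hence the autocorrelation, and the DOS of every self-adjoint continuous kernel, converge in a single limit with the unsmoothed window. In cases (a) and (b), the IDS of every strongly pattern equivariant operator converges uniformly.*

*(ii) Let $G=\mathbb R^d$, $H=\mathbb R^m$ and $\Gamma=S\mathbb Z^{d+m}$. Suppose that the $r$-neighbourhood of $\partial W$ has volume $O(r^s)$ as $r\to0$, where $0<s\le1$. For every local rule (defined in §5) and all $S'$ near $S$,*
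$$\sup_E|N_S(E)-N_{S'}(E)|\le C\|S-S'\|^{s/(1+s)} .$$
*The constant depends on $S$, $W$ and the range of the rule, but not on its coefficients. For polytopal windows the exponent is $1/2$. This is optimal already for the Fibonacci Hamiltonian.*

For rational $S'$ the approximants in (ii) are periodic.

Theorem A rests on the following general result.

**Theorem C.** *Let $\mathcal Z$ be a unital $*$-ring, and let $\pi_n:\mathcal Z\to(\mathcal N_n,\tau_n)$, $n\in\mathbb N\cup\{\infty\}$, be unital $*$-homomorphisms. Suppose that, for each $a\in\mathcal Z$, the norms $\|\pi_n(a)\|$ are bounded and the numbers $\tau_n(\pi_n(a))$ are real and converge to $\tau_\infty(\pi_\infty(a))$. Suppose that $\pi_n(\mathcal Z)$ has the determinant property for all $n<\infty$. Then, for all matrices $A_1,\dots,A_k$ of equal size over $\mathcal Z$,*
$$\sup_{z\in\mathbb C^k}\Big|\operatorname{rk}\sum z_i\pi_n(A_i)-\operatorname{rk}\sum z_i\pi_\infty(A_i)\Big|\longrightarrow0 .$$

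For a sofic approximation of a group and one fixed $z$, this is the approximation theorem of [J], which we do not use. Theorem C adds uniformity in $z$, applies beyond group algebras, and replaces soficity by the determinant property. For invariant random subgroups the determinant property is strictly weaker than co-soficity [M].

**Corollary D.** *Let $H_n$ be finite Hermitian matrices with entries in a fixed finite subset of $\mathbb C$ and boundedly many nonzero entries per row. Suppose that the associated labelled graphs converge in the Benjamini–Schramm sense. Then the normalised eigenvalue counting functions converge uniformly to the IDS of the limit. In particular, [DPS, Theorem C] holds for arbitrary real potentials on a finite alphabet.*

I do not know whether the determinant hypothesis in Theorem A can be dropped for arbitrary $G$. A counterexample to the determinant conjecture for general groups has been announced in [O].

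## 2. Proof of Theorem C

The idea of combining determinant bounds with Diophantine approximation comes from Thom [T]. We use successive minima together with an extremal rational subspace, in the spirit of the filtrations of Faltings–Wüstholz [FW]. Truncating the coefficient ring by degree is related to the natural extensions of rank functions in [J].

Write $p(X)$ for the range projection of $X$, and $[X,Y]$ for the block row. We use the identity
$$\operatorname{rk}[X,Y]-\operatorname{rk}X=\operatorname{rk}\big(p(X)^\perp Y\big). \tag{2}$$
We also use one standard property of the Fuglede–Kadison determinant [HS, Proposition 2.24]:

**(T)** If $T$ is block triangular with respect to finitely many orthogonal projections, and its diagonal blocks $T_{ii}$ are injective, then $\operatorname{ld}T=\sum_i\operatorname{ld}T_{ii}$.

The first lemma is classical; part (a) is the argument of [L, Sch].

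**Lemma 1.** *Let $\nu_n\to\nu$ weakly be finite measures on a compact interval.*

*(a) Suppose the interval is $[0,C]$ and $\int_{(0,C]}\log s\,d\nu_n\ge0$ for all $n$. Then $\nu_n(\{0\})\to\nu(\{0\})$ and $\int_{(0,C]}\log s\,d\nu\ge0$.*

*(b) If $\nu_n(\{E\})\to\nu(\{E\})$ for every $E$, then the distribution functions converge uniformly.*

*Proof.* (a) The hypothesis gives $\nu_n((0,\varepsilon))\le C'/|\log\varepsilon|$ for $\varepsilon<1$, uniformly in $n$. By the portmanteau theorem,
$$\limsup\nu_n(\{0\})\le\nu(\{0\})\le\nu([0,\varepsilon))\le\liminf\nu_n(\{0\})+C'/|\log\varepsilon| .$$
So the atoms at $0$ converge. Consequently
$$\int_{(0,C]}\log\max(s,\varepsilon)\,d\nu=\lim_n\int_{(0,C]}\log\max(s,\varepsilon)\,d\nu_n\ge0.$$
Let $\varepsilon\to0$.

(b) The distribution functions satisfy $\limsup N_n(E)\le N(E)$ and $\liminf N_n(E-)\ge N(E-)$. Since the jumps converge, $N_n(E)\to N(E)$ and $N_n(E-)\to N(E-)$ for every $E$. Choose finitely many points whose complementary open intervals each have $\nu$-measure below $\varepsilon$. Monotonicity gives $\limsup\|N_n-N\|_\infty\le\varepsilon$. ∎

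In the next two lemmas, $\mathcal Z\subset\mathcal N$ is a unital $*$-subring with the determinant property. We first show that the determinant bound survives Gram–Schmidt orthogonalisation.

**Lemma 2.** *Let $X_0,\dots,X_m$ be matrices over $\mathcal Z$ with equally many rows. Put $P_{-1}=0$, $P_i=p[X_0,\dots,X_i]$ and $Q_i=P_i-P_{i-1}$. Then*
$$\sum_{i=0}^m\operatorname{ld}(Q_iX_i)\ge0.$$

*Proof.* Put $S_l=X_lX_l^*$ for $0\le l\le m$, and $S_l=0$ for all other integers $l$. Then $Q_iS_l=S_lQ_i=0$ for $i>l$. For $N\ge m$, consider the block Hankel matrix
$$\mathbf H=(S_{N-a-b})_{0\le a,b\le N},$$
which is a matrix over $\mathcal Z$.

For $0\le i\le m$ and $0\le a\le N-i$, let $Q_{a,i}$ denote $Q_i$ placed in the $a$-th diagonal position. Let $\Pi$ be the sum of these projections. Row $a$ of $\mathbf H$ involves only $S_l$ with $l\le N-a$, and likewise for columns. Hence $\mathbf H=\Pi\mathbf H\Pi$.

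Let $J$ be the unitary on the range of $\Pi$ that exchanges $Q_{b,j}$ with $Q_{N-j-b,j}$ by changing positions. The block of $\mathbf HJ$ in row $(a,i)$ and column $(b,j)$ is
$$Q_iS_{j+b-a}Q_j .$$
It vanishes unless $j+b-a\ge\max(i,j)$. This condition forces $b\ge a$, and it forces $j\ge i$ when $b=a$. So $\mathbf HJ$ is triangular in the lexicographic order.

Its diagonal blocks are $Q_iS_iQ_i=(Q_iX_i)(Q_iX_i)^*$. They are injective on the range of $Q_i$, because $p(Q_iX_i)=Q_i$. By (T),
$$0\le\operatorname{ld}\mathbf H=\operatorname{ld}(\mathbf HJ)=2\sum_{i=0}^m(N-i+1)\operatorname{ld}(Q_iX_i).$$
In particular every term is finite. Divide by $N$ and let $N\to\infty$. ∎

The key lemma says that every real combination of columns, outside one proper rational subspace, contributes almost the average rank per column.

**Lemma 3.** *Let $B_0,B$ be matrices over $\mathcal Z$ with equally many rows, where $B$ has $d$ columns. Let*
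$$0<\theta<\big(\operatorname{rk}[B_0,B]-\operatorname{rk}B_0\big)/d .$$
*Then there is a proper subspace $V\subset\mathbb R^d$, spanned by the columns of an integer matrix $g$, such that*
$$\operatorname{rk}[B_0,Bg,Bv]-\operatorname{rk}[B_0,Bg]\ge\theta\qquad\text{for all }v\in\mathbb R^d\setminus V .$$

*Proof.* For a rational subspace $V$ spanned by the columns of an integer matrix $g$, put $P_V=p[B_0,Bg]$ and $\psi(V)=\operatorname{Tr}P_V-\operatorname{rk}B_0$. Then $\psi(0)=0$ and $\psi(\mathbb R^d)>\theta d$.

Choose $V$ of maximal dimension among the rational subspaces with $\psi(V)\le\theta\dim V$. Then $V$ is proper, and
$$\psi(V')-\psi(V)\ge\theta\,(\dim V'-\dim V)\quad\text{for all rational }V'\supset V. \tag{3}$$

Fix $v\notin V$, and put $m=d-\dim V$ and $r=\operatorname{rk}(P_V^\perp Bv)$. By (2), we must show that $r\ge\theta$. Below, $t\ge1$ is a parameter and all constants are independent of $t$.

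*Step 1: successive minima.* The image of $\mathbb Z^d$ in $\mathbb R^d/V$ is a lattice. Let $K_t$ be the image of
$$\{\alpha v+u:\ |\alpha|\le t,\ |u|\le1\}.$$
This is a symmetric convex body containing the images of the standard basis vectors. Since $v\notin V$, its volume is at least $ct$ for some $c>0$. By Minkowski's second theorem, its successive minima satisfy
$$\lambda_1\le\dots\le\lambda_m\le1,\qquad\lambda_1\cdots\lambda_m\le C/t .$$
Choose $x_1,\dots,x_m\in\mathbb Z^d$, linearly independent modulo $V$, with
$$x_i/\lambda_i\in\alpha_iv+u_i+V,\qquad|\alpha_i|\le t,\quad|u_i|\le1. \tag{4}$$
Put $V_i=V+\operatorname{span}(x_1,\dots,x_i)$, with $V_0=V$, and
$$Q_i=P_{V_i}-P_{V_{i-1}},\qquad q_i=\operatorname{Tr}Q_i,\qquad Y_i=Q_iBx_i/\lambda_i .$$
Then $p(Y_i)=Q_i$. By (3), $q_1+\dots+q_i\ge\theta i$ for every $i$.

*Step 2: a lower bound.* Apply Lemma 2 with $X_0=[B_0,Bg]$ and $X_i=Bx_i$. The numbers $\log(1/\lambda_i)$ are nonnegative and nonincreasing, so summation by parts gives
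$$\sum_{i=1}^m\operatorname{ld}Y_i\ \ge\ \sum_iq_i\log\frac1{\lambda_i}-\operatorname{ld}X_0\ \ge\ \theta\sum_i\log\frac1{\lambda_i}-\operatorname{ld}X_0\ \ge\ \theta\log t-O(1). \tag{5}$$

*Step 3: an upper bound.* Let $Y_i=U_i|Y_i|$ be the polar decomposition, so that $U_iU_i^*=Q_i$. Set
$$T=\sum_{i=1}^mP_V^\perp B(x_i/\lambda_i)\,U_i^* .$$
The $i$-th summand is $TQ_i$, and its range lies under $Q_1+\dots+Q_i$. Thus $T$ is triangular on the range of $\sum_iQ_i$. Its diagonal blocks $Y_iU_i^*=|Y_i^*|$ are injective. By (T), $\operatorname{ld}T=\sum_i\operatorname{ld}Y_i$.

Since $P_V^\perp Bw=0$ for $w\in V$, relation (4) gives
$$T=P_V^\perp Bv\sum_i\alpha_iU_i^*+\sum_iP_V^\perp Bu_iU_i^* .$$
The first term has rank at most $r$ and norm $O(t)$. The second has norm at most $C_1=1+d\|B\|$.

The spectral subspace of $|T|$ for $(C_1,\infty)$ meets the kernel of the first term trivially. Hence $\nu_T((C_1,\infty))\le r$, and so
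$$\operatorname{ld}T\le r\log t+O(1).$$
Comparing with (5) and letting $t\to\infty$ gives $r\ge\theta$. ∎

We now return to the setting of Theorem C, and write $\operatorname{rk}_n$ for the rank after applying $\pi_n$.

For a matrix $X$ over $\mathcal Z$, the moments of $\pi_n(X^*X)$ converge, so its spectral measures converge weakly. By Lemma 1(a), $\operatorname{rk}_nX\to\operatorname{rk}_\infty X$, and $\pi_\infty(\mathcal Z)$ has the determinant property.

Call a sequence in $\mathbb R^d$ *generic* if each proper rational subspace contains its $n$-th term for only finitely many $n$.

**Lemma 4.** *Let $B_0,B$ be matrices over $\mathcal Z$ with equally many rows, where $B$ has $d$ columns. If $(v_n)$ is generic, then*
$$\liminf_n\big(\operatorname{rk}_n[B_0,Bv_n]-\operatorname{rk}_nB_0\big)\ge\big(\operatorname{rk}_\infty[B_0,B]-\operatorname{rk}_\infty B_0\big)/d .$$

*Proof.* We may assume that the right side is positive. Take a smaller $\theta>0$, and let $V,g$ be given by Lemma 3 for $\pi_\infty$.

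For large $n$, let $u_n$ be the normalised orthogonal projection of $v_n$ onto $V^\perp$. Pass to a subsequence that realises the lower limit and along which $u_n\to u$. Then $u\notin V$. By (2),
$$\operatorname{rk}_n[B_0,Bv_n]-\operatorname{rk}_nB_0\ \ge\ \operatorname{rk}_n[B_0,Bg,Bu_n]-\operatorname{rk}_n[B_0,Bg].$$

The last term converges to $\operatorname{rk}_\infty[B_0,Bg]$, since $[B_0,Bg]$ is a matrix over $\mathcal Z$. Convergence of moments and the portmanteau theorem for the open set $(0,\infty)$ give
$$\liminf\operatorname{rk}_n[B_0,Bg,Bu_n]\ge\operatorname{rk}_\infty[B_0,Bg,Bu].$$
By Lemma 3, the lower limit in the statement is at least $\theta$. ∎

**Proof of Theorem C.** Pad the $A_i$ with zeros to make them square, and replace $\mathcal Z$ by a matrix ring over it. We may then assume that $A_i\in\mathcal Z$. Put $\kappa_n=\tau_n(1)$.

*Real coefficients.* Let $z_n\in\mathbb R^k$ be arbitrary, and put
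$$M_n=\sum_iz_{n,i}\pi_n(A_i),\qquad r_n=\operatorname{rk}M_n,\qquad r_n'=\operatorname{rk}\sum_iz_{n,i}\pi_\infty(A_i).$$
The hypotheses pass to subsequences, so it suffices to show that $r_n-r_n'\to0$ along some subsequence.

By a diagonal argument, we may assume that each $f\in\mathbb Z[t_1,\dots,t_k]$ satisfies either $f(z_n)=0$ for all large $n$ or $f(z_n)\ne0$ for all large $n$. Let $I$ be the ideal of polynomials of the first kind. The ring $\mathbb Z[t]/I$ is nonzero and torsion free.

The image $R_j$ of the polynomials of degree at most $j$ is therefore a free abelian group. Its rank $d_j$ is nondecreasing in $j$, and $1\le d_j\le(j+1)^k$. Given $\varepsilon>0$, we can thus choose $j$ such that $d'=d_j$ and $d=d_{j+1}$ satisfy $d'/d\ge1-\varepsilon$.

Let $w=(w_a)_{a\le d'}$ and $v=(v_b)_{b\le d}$ be columns of polynomials representing bases of $R_j$ and $R_{j+1}$. No nontrivial integer combination of the $w_a$, or of the $v_b$, lies in $I$. So both $(w(z_n))$ and $(v(z_n))$ are generic.

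Write $t_iw_a\equiv\sum_bc_{iab}v_b\pmod I$ with $c_{iab}\in\mathbb Z$. Define a $d'\times d$ matrix over $\mathcal Z$ by $B_{ab}=\sum_ic_{iab}A_i$. For large $n$,
$$\pi_n(B)\,v(z_n)=w(z_n)\,M_n. \tag{6}$$
Put $\beta=\operatorname{rk}_\infty B$. The right side of (6) has rank $r_n$, so Lemma 4 with $B_0=0$ gives
$$\liminf r_n\ge\beta/d .$$

For the upper bound, let $P_n=p(\pi_n(B))$. By (6), $P_n^\perp w(z_n)M_n=0$. Hence $\operatorname{rk}(P_n^\perp w(z_n))\le\kappa_n-r_n$. Apply Lemma 4 to the sequence $w(z_n)$, with $B$ in the role of $B_0$ and the $d'\times d'$ identity matrix in the role of $B$. Using (2), we get
$$\liminf(\kappa_n-r_n)\ge(d'\kappa_\infty-\beta)/d',\qquad\text{that is,}\qquad\limsup r_n\le\beta/d' .$$

The constant sequence $\pi_\infty$ also satisfies the hypotheses of the theorem, so the same two bounds hold for $r_n'$. Since $\beta\le d'\kappa_\infty$,
$$\limsup|r_n-r_n'|\le\beta/d'-\beta/d\le\varepsilon\kappa_\infty .$$
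As $\varepsilon$ was arbitrary, the real case follows.

*Complex coefficients.* Write $z=x+iy$, $X=\sum x_jA_j$ and $Y=\sum y_jA_j$. The matrix
$$\begin{pmatrix}X&-Y\\Y&X\end{pmatrix}$$
is a real combination of $2k$ fixed matrices over $\mathcal Z$. In each representation it is unitarily equivalent to $M\oplus M'$, where $M=X+iY$ and $M'=X-iY$.

The traces are real on $\mathcal Z$, so the moments of $M'^*M'$ are the complex conjugates of those of $M^*M$. These moments are real, hence equal. The displayed matrix therefore has rank $2\operatorname{rk}M$, and the real case applies. ∎

**Proof of Corollary D.** Write $H_n=\sum_ss\,b_{n,s}$, where $s$ runs over the possible nonzero entries and $b_{n,s}$ is the $0$–$1$ matrix recording where $s$ occurs. Let $\mathcal Z$ be the free unital $*$-ring on letters $b_s$, and put $\pi_n(b_s)=b_{n,s}$, with normalised matrix traces. Define $\pi_\infty$ likewise in the tracial von Neumann algebra of the limiting unimodular network [AL, §5].

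Benjamini–Schramm convergence gives convergence of the traces. Theorem C, applied to $H_n-E$, gives convergence of every atom. Lemma 1(b) gives uniform convergence.

In [DPS], a sofic model of an ergodic process converges locally and empirically. So there are sets of configurations, with probability tending to one, along which the empirical measures converge to the law of the process. Along any such configurations the finite Schrödinger matrices converge in the Benjamini–Schramm sense, and the first assertion applies. ∎

## 3. Proof of Theorem A

### 3.1. Convergence

**Lemma 5.** *Let $\mu_n\to\mu$. Suppose the kernels $a_1,\dots,a_l$ are continuous at $(x,D,y)$ for $\mu$-almost every $D$ and all $x,y\in D$. Then $\tau_{\mu_n}(a_1\cdots a_l)\to\tau_\mu(a_1\cdots a_l)$.*

*Proof.* Take $\rho\in C_c(G)$. The integrand is the bounded function
$$D\mapsto\sum_{x_0,\dots,x_{l-1}\in D}\rho(x_0)\,a_1(x_0,D,x_1)\cdots a_l(x_{l-1},D,x_0).$$
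Only points in a fixed compact set $K$ contribute.

Let $D_j\to D$. By uniform discreteness, each of the finitely many points of $D\cap K$ is the limit of an eventually unique sequence of points of $D_j$. For large $j$, these points include all of $D_j\cap K$. So the integrand is continuous $\mu$-almost everywhere, and the portmanteau theorem applies. ∎

The same matching of points shows that products of $\mu$-locally constant kernels are $\mu$-locally constant, as used in §1.1.

Let $\mathcal Z$ be the $*$-ring of integer-valued $\mu$-locally constant kernels. By Lemma 5, its representations in $\mathcal N_{\mu_n}$ and $\mathcal N_\mu$ satisfy the hypotheses of Theorem C. Hence (1) holds for kernels in the complex span of $\mathcal Z$.

Now let $a$ be any $\mu$-locally constant kernel. By second countability, it takes at most countably many nonzero values $s_1,s_2,\dots$ on the open set where it is locally constant. Put
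$$a^{(j)}=\sum_{i\le j}s_i1_{\{a=s_i\}},\qquad c_j=1_{\{a\ne a^{(j)}\}} .$$
Then $a^{(j)}$ lies in the span of $\mathcal Z$, and $c_j\in\mathcal Z$.

The rank of a kernel is at most the density of its nonzero rows. So, for each of our traces,
$$\operatorname{rk}(a-a^{(j)})\le\tau(c_jc_j^*).$$
By Lemma 5, $\tau_{\mu_n}(c_jc_j^*)\to\tau_\mu(c_jc_j^*)$ as $n\to\infty$. By dominated convergence, this limit tends to $0$ as $j\to\infty$.

Replacing each $a_i$ by $a_i^{(j)}$ changes $\operatorname{rk}\sum z_ia_i$ by at most $\sum_i\operatorname{rk}(a_i-a_i^{(j)})$, whatever $z$ is. This proves (1) in general.

If $a$ is self-adjoint, Lemma 5 gives weak convergence of its DOS. Applying (1) to $a-E$ gives convergence of the atom at each $E$. Lemma 1(b) then gives uniform convergence of the IDS.

### 3.2. The determinant property in cases (a)–(c)

Let $\mu$ now be any invariant probability measure. Let $T=X^*X$, where $X$ is a matrix of integer-valued kernels. We must show that $\operatorname{ld}T\ge0$. We use the finite Palm measure $\mu_0$ on $\{D:e\in D\}$, characterised by
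$$\int\sum_{x\in D}f(x,x^{-1}D)\,d\mu(D)=\int\!\!\int_Gf(g,D)\,dg\,d\mu_0(D). \tag{7}$$

**(a)** Choose compact Følner sets $F_j$ with $\operatorname{vol}(F_jg\,\triangle F_j)/\operatorname{vol}F_j\to0$ for every $g$. Let $\nu_j$ be the expected eigenvalue counting measure of the compression of $T_D$ to $D\cap F_j$, divided by $\operatorname{vol}F_j$. These compressions are positive semidefinite integer matrices, so $\int_{(0,\infty)}\log s\,d\nu_j\ge0$.

By (7), the $l$-th moment of $\nu_j$ is
$$\int\sum_{x_1,\dots,x_{l-1}\in D}\operatorname{tr}\big(T(e,D,x_1)\cdots T(x_{l-1},D,e)\big)\frac{\operatorname{vol}(F_j\cap F_jx_1^{-1}\cap\dots\cap F_jx_{l-1}^{-1})}{\operatorname{vol}F_j}\,d\mu_0(D).$$
By dominated convergence it tends to $\operatorname{Tr}T^l$. The total mass of $\nu_j$ is $\operatorname{Tr}1$. Lemma 1(a) gives $\operatorname{ld}T\ge0$.

**(b)** Let $\Lambda$ be a free lattice, and write $G=\bigsqcup_{\lambda\in\Lambda}\lambda F$ with $F$ Borel. Split $F$ into relatively compact Borel sets $F_1,F_2,\dots$, each contained in a left translate of $U$. Each cell $\lambda F_i$ contains at most one point of $D$. So $\ell^2(D)$ embeds $\Lambda$-equivariantly in $\ell^2(\Lambda\times\mathbb N)$.

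An integer kernel becomes an $\mathbb N\times\mathbb N$ matrix over the algebraic crossed product $L^\infty(\mathcal X,\mu;\mathbb Z)\rtimes\Lambda$. Taking $\rho=1_F/\operatorname{vol}F$ shows that $\tau_\mu$ is a constant multiple of the usual trace of this matrix.

This crossed product has the determinant property. Indeed, after taking the product with a Bernoulli shift, the action is essentially free and its orbit relation is treeable. Elek and Lippner [EL] proved the determinant property for the integral groupoid ring of every treeable measure-preserving relation.

Consequently the compression of $T$ to the points of $\Lambda(F_1\cup\dots\cup F_j)$ has $\operatorname{ld}\ge0$. By (7), the trace of the projection onto the omitted points tends to $0$. So the moments of these compressions converge to those of $T$, and Lemma 1(a) applies.

**(c)** Let $\mu$ be the law of $gD_0$, where $D_0$ is invariant under a sofic lattice $\Lambda$ and $g\Lambda$ is Haar-random. Unfolding gives
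$$\tau_\mu(a)=\operatorname{covol}(\Lambda)^{-1}\sum_{x\in\Lambda\backslash D_0}\langle\delta_x,a_{D_0}\delta_x\rangle .$$
The action of $\Lambda$ on $D_0$ is free, and it has finitely many orbits because $\tau_\mu(1)<\infty$. So $T_{D_0}$ is a finite matrix over $\mathbb Z[\Lambda]$, and $\tau_\mu$ is a multiple of the usual trace.

Integral group rings of sofic groups have the determinant property [ES]. Finally, countable linear groups are locally residually finite, hence sofic. ∎

## 4. Proof of Theorem B(i)

First, there is an identity neighbourhood $O\subset G$ such that $O\times W^{-1}W$ contains no nontrivial element of $\Gamma$, nor of $\Gamma_n$ for large $n$. Otherwise a sequence of such nontrivial elements would converge to an element of $\Gamma\cap(\{e\}\times H)=\{e\}$. This contradicts the common uniform discreteness of the lattices.

Choose $U$ with $U^{-1}U\subset O$. Then $\mu_\Gamma$, and $\mu_{\Gamma_n}$ for large $n$, are carried by $\mathcal X$.

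The laws of the random cosets converge weakly [BP, §3.2]. The map
$$\Lambda\mapsto\pi_G(\Lambda\cap(G\times W))$$
into the closed subsets of $G$ is upper semicontinuous, hence Borel. It is continuous at every $\Lambda$ disjoint from $G\times\partial W$.

The intensity measure of a random coset is a Haar measure. So almost every coset of $\Gamma$ is disjoint from the null set $G\times\partial W$. The continuous mapping theorem gives $\mu_{\Gamma_n}\to\mu_\Gamma$.

The autocorrelation of $\mu$, evaluated at $f\in C_c(G)$, is the $\mu$-integral of the continuous function
$$D\mapsto\sum_{x,y\in D}\rho(x)f(x^{-1}y),\qquad\rho\in C_c(G).$$
So the autocorrelations converge. The remaining assertions follow from Lemma 5 and Theorem A. ∎

## 5. Proof of Theorem B(ii)

Write $S=(S_G,S_H)$. For $\theta\in[0,1)^{d+m}$, put
$$Z_S(\theta)=\{p\in\theta+\mathbb Z^{d+m}:S_Hp\in W\}.$$
The random model set is $S_GZ_S(\theta)$, with $\theta$ uniformly distributed.

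Let $F\subset\mathbb Z^{d+m}$ be finite and symmetric, with $0\in F$. A *local rule of range $F$* assigns a Hermitian matrix $A_Z$ to every subset $Z$ of a coset of $\mathbb Z^{d+m}$. The entry $A_Z(p,q)$ must depend only on $q-p$ and $(Z-p)\cap F$, and must vanish for $q-p\notin F$.

Every strongly pattern equivariant operator on the model set has this form, because the generator belonging to $\gamma=S_Gp$ is the partial shift by $p$. Let $N_S$ be the IDS of $A_{Z_S(\theta)}$, with the site $p$ placed at $S_Gp$.

We combine the finite-volume rank estimate of [LS] with an optimisation over the length scale. Such an optimisation is used for spectra as sets in [AMS, BT].

**Upper bound.** Let $\varepsilon=\|S-S'\|$ be small. All constants below are independent of $S'$, of $E$ and of the coefficients of the rule.

For $L\ge1$, let $Q=[0,L)^d$ and $I_S=\{p\in Z_S(\theta):S_Gp\in Q\}$. Let $n_S(\theta,E)$ be the number of eigenvalues at most $E$ of the compression of $A_{Z_S(\theta)}$ to $I_S$. We claim that
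$$\Big|N_S(E)-L^{-d}\int n_S(\theta,E)\,d\theta\Big|\le C/L, \tag{8}$$
and likewise for $S'$.

To see this, take an independent, uniformly random translate of the tiling of $\mathbb R^d$ by cubes of side $L$. Delete all matrix entries that join different cubes. By stationarity, the resulting operator $\tilde A$ has IDS $L^{-d}\int n_S\,d\theta$. Only rows within bounded distance of a cube boundary have changed, so $\operatorname{rk}(A-\tilde A)\le C/L$.

The ranges of $1_{(-\infty,E]}(A)$ and $1_{(E,\infty)}(\tilde A)$ and the kernel of $A-\tilde A$ have trivial common intersection. The same holds with $A$ and $\tilde A$ exchanged. So the two IDS differ by at most $\operatorname{rk}(A-\tilde A)$, which proves (8).

Next put $R=\max_{f\in F}|S_Gf|$ and $Q^+=[-R,L+R]^d$, and define
$$\Delta=(I_S\,\triangle\,I_{S'})\cup\{p\in Z_S(\theta)\,\triangle\,Z_{S'}(\theta):S_Gp\in Q^+\}.$$
After the indices in $\Delta+F$ are removed, the two finite matrices coincide. Cauchy interlacing gives $|n_S-n_{S'}|\le|F|\,|\Delta|$.

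Every $p\in\Delta$ satisfies $|p|\le CL$, because $S$, $S'$ and $(S_G,S'_H)$ have uniformly bounded inverses. Thus $|Sp-S'p|\le\delta:=CL\varepsilon$. It follows that $Sp$ lies within distance $\delta$ of
$$(\partial Q\times W)\cup(Q^+\times\partial W).$$
For $\delta\le1$, this neighbourhood has volume at most $C(L^{d-1}\delta+L^d\delta^s)$. Hence $\int|\Delta|\,d\theta\le CL^d(L\varepsilon)^s$. Together with (8), this gives
$$|N_S(E)-N_{S'}(E)|\le C\big(L^{-1}+(L\varepsilon)^s\big).$$
Take $L=\varepsilon^{-s/(1+s)}$.

**Optimality.** Let $d=m=1$, $W=[0,1]$ and $\varphi=(\sqrt5-1)/2$. For $0<\alpha<1$, put
$$S^\alpha(p_1,p_2)=(p_1+\varphi p_2,\ \alpha p_1-p_2).$$
For almost every $\theta$, the set $Z_{S^\alpha}(\theta)$ is a chain with steps $(1,\xi_j)$, where
$$\xi_j=\lfloor h+(j+1)\alpha\rfloor-\lfloor h+j\alpha\rfloor,\qquad h=\alpha\theta_1-\theta_2 .$$
Fix $\lambda>4$. The operator
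$$(Au)(j)=u(j+1)+u(j-1)+\lambda\xi_ju(j)$$
comes from a local rule that does not depend on $\alpha$. We have $N_{S^\alpha}=k_\alpha/(1+\varphi\alpha)$, where $k_\alpha$ is the usual IDS per site. For $\alpha=\varphi$ this is the Fibonacci Hamiltonian.

Let $q_j$ be the Fibonacci numbers and $\alpha_j=q_{j-1}/q_j$, so that $|\alpha_j-\varphi|\le q_j^{-2}$. The operator for $\alpha_j$ has period $q_j$. If its discriminant satisfies $|x_j(E)|>2$, then $k_{\alpha_j}(E)\in q_j^{-1}\mathbb Z$. The trace map invariant [Sü] reads
$$x_{j-1}^2+x_j^2+x_{j+1}^2-x_{j-1}x_jx_{j+1}=4+\lambda^2>20 .$$
So for every $E$, some $i\in\{j-1,j,j+1\}$ has $|x_i(E)|>2$.

The function $k_\varphi$ is continuous [DS], so we may choose $E$ with $k_\varphi(E)=1/(2q_{j+1})$. For the corresponding $i$,
$$|k_{\alpha_i}(E)-k_\varphi(E)|\ge\frac1{2q_{j+1}}\ge\frac1{6q_i}\ge\frac16|\alpha_i-\varphi|^{1/2}.$$
This happens for infinitely many $i$. The normalising factors $1+\varphi\alpha$ differ only by $O(|\alpha_i-\varphi|)$. Hence the exponent $1/2$ cannot be improved. ∎

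## References

[AL] D. Aldous, R. Lyons, Processes on unimodular random networks, *Electron. J. Probab.* 12 (2007).

[AMS] J. Avron, P. van Mouche, B. Simon, On the measure of the spectrum for the almost Mathieu operator, *Comm. Math. Phys.* 132 (1990).

[ATV] M. Abért, A. Thom, B. Virág, Benjamini–Schramm convergence and pointwise convergence of the spectral measure, preprint (2013).

[BP] S. Beckus, F. Pogorzelski, Delone dynamical systems and spectral convergence, *Ergodic Theory Dynam. Systems* 40 (2020); arXiv:1711.07644.

[BT] S. Beckus, A. Takase, Spectral estimates of dynamically-defined and amenable operator families, *J. Spectr. Theory* 15 (2025).

[DPS] M. Donoso-Echenique, F. Pogorzelski, M. Schrödl-Baumann, Random operators, spectral measures, and local empirical convergence in sofic groups, arXiv:2603.01610 (2026).

[DS] F. Delyon, B. Souillard, Remark on the continuity of the density of states of ergodic finite difference operators, *Comm. Math. Phys.* 94 (1984).

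[E] G. Elek, $L^2$-spectral invariants and convergent sequences of finite graphs, *J. Funct. Anal.* 254 (2008).

[EL] G. Elek, G. Lippner, Sofic equivalence relations, *J. Funct. Anal.* 258 (2010).

[ES] G. Elek, E. Szabó, Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property, *Math. Ann.* 332 (2005).

[FW] G. Faltings, G. Wüstholz, Diophantine approximations on projective spaces, *Invent. Math.* 116 (1994).

[HS] U. Haagerup, H. Schultz, Brown measures of unbounded operators affiliated with a finite von Neumann algebra, *Math. Scand.* 100 (2007).

[J] A. Jaikin-Zapirain, The base change in the Atiyah and the Lück approximation conjectures, *Geom. Funct. Anal.* 29 (2019).

[L] W. Lück, Approximating $L^2$-invariants by their finite-dimensional analogues, *Geom. Funct. Anal.* 4 (1994).

[LPV] D. Lenz, N. Peyerimhoff, I. Veselić, Groupoids, von Neumann algebras and the integrated density of states, *Math. Phys. Anal. Geom.* 10 (2007).

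[LS] D. Lenz, P. Stollmann, An ergodic theorem for Delone dynamical systems and existence of the integrated density of states, *J. Anal. Math.* 97 (2005).

[M] A. Manzoor, Invariant random subgroups, soficity, and Lück's determinant conjecture, arXiv:2508.15154 (2025).

[O] OpenAI, A counterexample to the group-ring determinant conjecture, preprint, github.com/openai/math (September 2026).

[Sch] T. Schick, $L^2$-determinant class and approximation of $L^2$-Betti numbers, *Trans. Amer. Math. Soc.* 353 (2001).

[Sü] A. Sütő, The spectrum of a quasiperiodic Schrödinger operator, *Comm. Math. Phys.* 111 (1987).

[T] A. Thom, Sofic groups and Diophantine approximation, *Comm. Pure Appl. Math.* 61 (2008).

[V] G. Veprev, Localization of eigenfunctions in amenable unimodular random networks, arXiv:2606.17187 (2026).
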